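\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Disk}{\mathcal{D}\mathrm{isk}}
\newcommand{\Mfld}{\mathcal{M}\mathrm{fld}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\un}{\underline{n}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
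\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\title{A simplicial model for manifold calculus\\ through cellular subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a finite simplicial set whose realization is homeomorphic to a closed smooth manifold $M$. Haya Enriquez has shown that $X:\Delta^{op}\to\Fin$ lifts to a cofinal functor with values in the $\infty$-category $\Disk_{/M}$ of disks in $M$. We give a short proof that needs no stratified spaces, exit path categories or configuration categories. A union of $p+1$ intervals determines a compact subset of $M$ whose components are indexed by $X_p$. A flow shows that these components are cellular, and cofinality comes from the pigeonhole principle.
\end{abstract}

\tableofcontents

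\section{Introduction}

Fix $d\geq 0$. Let $\Mfld$ be the $\infty$-category of smooth $d$-manifolds without boundary and their embeddings, and let $\Disk$ be its full subcategory on the finite disjoint unions of copies of $\R^d$. \emph{Manifold calculus} \cite{Wei99,BW13} approximates a space-valued presheaf $F$ on $\Mfld$ by the limit of its values on embedded disks,
\begin{equation}\label{eq:T}
T_\infty F(M)\simeq\lim_{U\in(\Disk_{/M})^{op}}F(U).
\end{equation}
When $M$ is closed and $F=\Emb(-,W)$ with $\dim W\geq d+3$, this limit is $\Emb(M,W)$ by work of Goodwillie, Klein and Weiss \cite{GW99,GK15}. To compute with it, one wants a smaller indexing category.

For long knots, Sinha \cite{Sin09} obtained a cosimplicial model by removing subintervals from $[0,1]$. Boavida de Brito, Lambrechts, Pryor and Songhafouo Tsopm\'en\'e \cite{BLPS} carried this idea over to closed manifolds. From a simplicial set $X$ realizing $M$, they build a simplicial resolution of the presheaf $\Emb(-,M)$ by the representables $\Emb(-,X_p\times\R^d)$. Haya Enriquez then proved the following statement \cite[Theorem 1.1]{HEa}.

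\begin{theorem}\label{main}
Suppose that the realization of a finite simplicial set $X$ is homeomorphic to a closed smooth $d$-manifold $M$. Then $X$ admits a cofinal lift $\Gamma_X$ along the functor of path components:
\[
\begin{tikzcd}
\Delta^{op}\arrow[r,"\Gamma_X"]\arrow[dr,"X"'] & \Disk_{/M}\arrow[d,"\pi_0"]\\
& \Fin.
\end{tikzcd}
\]
\end{theorem}

The proof in \cite{HEa} identifies $\Disk_{/M}$ with a configuration category assembled from the exit path categories of the powers of $M$. It also depends on a companion paper \cite{HEb}. There it is shown that the realization of a finite simplicial set is conically stratified, and that its exit path category is the colimit of those of its simplices.

The proof given here uses no result of \cite{BLPS,HEa,HEb}. Apart from formal category theory, it has three standard inputs: the normal form of a point in a geometric realization, the comparison of embedded disks with framed configurations, and the Seifert--van Kampen theorem.

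Several of its ideas come from earlier work. Cutting subsets out of $|X|$ by means of subintervals is the idea of \cite{BLPS}. That manuscript was not available to us, and we know it only through the account in \cite{HEa}. The description of $|X|$ by step functions, and the resulting action of the homeomorphisms of the interval, are due to Besser, Grayson and Drinfeld \cite{Bes03,Dri04}. The passage from punctured cubes to $\Delta$ follows Goodwillie and Sinha \cite{Sin09}, and the use of open covers of configuration spaces follows \cite[Section 5]{BW13}. Cellular sets go back to Brown \cite{Bro60}, and changing the time of a flow is a classical device. Our contribution is to see that a flow makes the subsets in question cellular (Proposition \ref{cellular}), after which a finite covering argument gives cofinality (Lemma \ref{closed}).

\subsection{Overview of the proof}

A point of $M=|X|$ has a \emph{support}, which consists of at most $d$ numbers in $(0,1)$. For a union $J\subset(0,1)$ of $p+1$ open intervals, let $C(J)$ be the set of points whose support misses $J$. This is a compact set with path components indexed by $X_p$.

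Shrinking the gaps between the intervals gives a flow on $M$ that contracts each component of $C(J)$ to a point. It follows that $C(J)$ has arbitrarily small neighbourhoods homeomorphic to $X_p\times\R^d$, and so defines an object of $\Disk_{/M}$. Inverting the isotopy equivalences among the sets $J$ yields $\Delta$, so these objects form a simplicial object $\Gamma_X$.

For cofinality, take more than $nd$ disjoint intervals. The supports of $n$ points cannot meet all of them. Hence the corresponding sets $C(J)$ cover the space of configurations of $n$ points in $M$. After a small thickening, the Seifert--van Kampen theorem applies to this cover.

\subsection{Conventions and notations}

\begin{itemize}
\item We use $\infty$-categories, limits and colimits as in \cite{HTT}, and write $\cS$ for the $\infty$-category of spaces. A functor is \emph{cofinal} if restriction along it preserves colimits. A category is \emph{contractible} if its nerve is weakly contractible.
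\item We put $\un=\{1,\dots,n\}$ and $\cP=\Fun(\Disk^{op},\cS)$. For $V\in\Mfld$, we write $E(V)\in\cP$ for the presheaf $\Emb(-,V)$.
\item We fix $M$ and $X$ as in Theorem \ref{main}, a metric on $M$, and an identification $M=|X|$. The identification is only a homeomorphism. The simplicial set $X$ has finitely many nondegenerate simplices, all of dimension at most $d$. Their faces may be degenerate.
\end{itemize}

\section{About $\infty$-categories}

We use Quillen's Theorem A \cite[Theorem 4.1.3.1]{HTT}: a functor $f$ is cofinal if and only if all comma categories $f_{y/}$ are contractible. We also use two elementary facts. First, if a diagram indexed by a contractible category consists of equivalences, then its limit projects to each term by an equivalence. Second, if $ba$ and $cb$ are equivalences, then so are $a$, $b$ and $c$ (the \emph{two-out-of-six} property). We need the Seifert--van Kampen theorem in the following form.

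\begin{theorem}[{\cite[Theorem A.3.1]{HA}}]\label{svk}
Let $\chi$ be a functor from a small category $\cI$ to the poset of open subsets of a topological space $Y$. Suppose that for each $y\in Y$ the full subcategory $\{i:y\in\chi(i)\}$ is contractible. Then $\colim_{\cI}\chi\to Y$ is an equivalence in $\cS$.
\end{theorem}

By the Yoneda lemma, we may identify $\Disk_{/M}$ with the full subcategory of $\cP_{/E(M)}$ on the maps with representable source.

\begin{lemma}\label{criterion}
A functor $\Gamma:\cI\to\Disk_{/M}$ is cofinal if the map $\colim_{\cI}\Gamma\to E(M)$ is an equivalence in $\cP$.
\end{lemma}

\begin{proof}
Let $e:U\to M$ be an object of $\Disk_{/M}$. The classifying space of $\Gamma_{e/}$ is $\colim_i\Map(e,\Gamma(i))$, and $\Map(e,\Gamma(i))$ is the fibre of $\Gamma(i)(U)\to\Emb(U,M)$ over $e$. Colimits of spaces commute with base change. So this classifying space is a fibre of the equivalence $\colim_i\Gamma(i)(U)\to\Emb(U,M)$, and is contractible.
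\end{proof}

\section{The disk presheaf of a cellular subset}

Let $\Conf_n(V)$ be the space of $n$ ordered distinct points in a manifold $V$. Let $\Conf^{fr}_n(V)\to\Conf_n(V)$ be the fibre bundle whose fibre consists of a tangent frame at each point. Taking values and derivatives at the origins gives the standard natural equivalence (see \cite[Section 5]{BW13})
\begin{equation}\label{eq:conf}
E(V)(\un\times\R^d)\xrightarrow{\ \simeq\ }\Conf^{fr}_n(V).
\end{equation}

\begin{definition}
A \emph{multidisk} is an open subset of $M$ homeomorphic to $\un\times\R^d$ for some $n$. A \emph{disk neighbourhood} of a compact set $C\subset M$ is a multidisk $D\supset C$ such that $\pi_0C\to\pi_0D$ is bijective. We call $C$ \emph{cellular} if each of its neighbourhoods contains a disk neighbourhood.
\end{definition}

This is a variant of Brown's notion that allows several components. A multidisk is not required to be diffeomorphic to $\un\times\R^d$. The next lemma shows that this does no harm.

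\begin{lemma}\label{multidisk}
If an inclusion of multidisks $D'\subset D$ is bijective on $\pi_0$, then $E(D')\to E(D)$ is an equivalence. In particular, $E(D)$ is representable.
\end{lemma}

\begin{proof}
Fix homeomorphisms of $D$ and $D'$ with $\un\times\R^d$. Choose $B_1\subset D'$ consisting of one open ball in each component, round in the coordinates of $D$. Then choose $B_2\subset B_1$ in the same way, round in the coordinates of $D'$. The inclusions $B_1\subset D$ and $B_2\subset D'$ are homotopic through injective maps to homeomorphisms, so they induce equivalences on every $\Conf_k$. Two-out-of-six for $B_2\subset B_1\subset D'\subset D$ shows that $\Conf_k(D')\to\Conf_k(D)$ is an equivalence. So is its pullback $\Conf^{fr}_k(D')\to\Conf^{fr}_k(D)$, and \eqref{eq:conf} gives the first claim. For the second, let $D'$ consist of one smooth ball in each component of $D$.
\end{proof}

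We extend $E$ from the open subsets of $M$ to the poset of all subsets by right Kan extension:
\[
E(A)=\lim_{V\supset A\text{ open}}E(V).
\]
This does not change the values on open sets. Since $M$ is the largest subset, we may regard $E$ as a functor to $\cP_{/E(M)}$.

\begin{proposition}\label{germ}
Let $C\subset M$ be cellular.
\begin{enumerate}
\item For every disk neighbourhood $D$ of $C$, the map $E(C)\to E(D)$ is an equivalence. Hence $E(C)$ lies in $\Disk_{/M}$.
\item If $C'\subset C$ is cellular and $\pi_0C'\to\pi_0C$ is bijective, then $E(C')\to E(C)$ is an equivalence.
\item The functor $\pi_0:\Disk_{/M}\to\Fin$ sends $E(C)$ to $\pi_0C$, naturally for inclusions of cellular sets.
\end{enumerate}
\end{proposition}

\begin{proof}
The disk neighbourhoods form a neighbourhood basis of $C$. They therefore form a cofiltered poset, over which the limit defining $E(C)$ can be computed. By Lemma \ref{multidisk}, all maps in this diagram are equivalences. This proves (1). Part (2) follows because a disk neighbourhood of $C$ is also one of $C'$.

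For (3), define $\Pi(F)=\pi_0(F(\R^d))/O(d)$ for $F\in\cP$. By \eqref{eq:conf}, we have $\Pi E(V)\cong\pi_0V$ naturally in $V\in\Mfld$, so $\Pi$ extends the functor $\pi_0$ on $\Disk$. The natural maps
\[
\Pi E(C)\longrightarrow\lim_{V\supset C}\pi_0V\longleftarrow\pi_0C
\]
are bijections, as one sees by restricting the limit to disk neighbourhoods.
\end{proof}

\section{A poset of intervals for the simplex category}

Let $\cJ$ be the poset, under inclusion, of nonempty finite unions of open intervals whose closures are pairwise disjoint and contained in $(0,1)$. We write the components of $J\in\cJ$ as $J_0<\dots<J_p$. The ordered set of components defines a functor $\pi:\cJ\to\Delta$, $J\mapsto[p]$. A functor on $\cJ^{op}$ is \emph{isotopy invariant} if it inverts every inclusion that $\pi$ sends to an identity.

The following form of the fact that $\pi$ is a localization is well known; compare \cite[Section 1]{HEa} and \cite[Proposition 2.19]{AF15}. We include a proof.

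\begin{proposition}\label{localization}
Let $\cA$ be an $\infty$-category with small limits. Then the restriction $\pi^*:\Fun(\Delta^{op},\cA)\to\Fun(\cJ^{op},\cA)$ is fully faithful, and its essential image consists of the isotopy invariant functors.
\end{proposition}

Let $\cJ_p$ be the set of elements of $\cJ$ with $p+1$ components, ordered by componentwise inclusion.

\begin{lemma}\label{contractible}
Let $J\in\cJ$ or $J=\emptyset$, and let $\theta:\pi_0J\to[p]$ preserve the order. The subposet $\cR\subset\cJ_p$ of those $J'$ with $J_a\subset J'_{\theta(a)}$ for all $a$ is contractible.
\end{lemma}

\begin{proof}
For $i$ in the image of $\theta$, let $Z_i$ be the closed convex hull of the $J_a$ with $\theta(a)=i$. Let $T\subset[p]$ be the complement of the image. Let $\Omega\subset\R^T$ be the set of $(s_i)_{i\in T}$ such that, with $Z_i=\{s_i\}$ for $i\in T$, we have
\[
0<Z_0<Z_1<\dots<Z_p<1.
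\]
This set is nonempty and convex. Each $J'\in\cR$ gives a nonempty convex open subset $\chi(J')=\prod_{i\in T}J'_i$ of $\Omega$. For $s\in\Omega$, the poset $\{J':s\in\chi(J')\}$ is nonempty, since we can thicken the $Z_i$ slightly. It is closed under componentwise intersection, hence cofiltered and contractible. Theorem \ref{svk} now gives $|\cR|\simeq\colim_{\cR}\chi\simeq\Omega\simeq\ast$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{localization}]
The right adjoint of $\pi^*$ is the right Kan extension
\[
(\pi_*F)_p=\lim_{(J,\theta)\in(\pi_{/[p]})^{op}}F(J),\qquad \theta:\pi(J)\to[p].
\]
The objects with $\theta=\mathrm{id}$ span a copy of $\cJ_p$ in $\pi_{/[p]}$. Its inclusion is cofinal by Lemma \ref{contractible} and Theorem A, so $(\pi_*F)_p\simeq\lim_{\cJ_p^{op}}F$. The case $J=\emptyset$ of the lemma says that $\cJ_p$ is contractible. Hence the counit $\pi^*\pi_*F\to F$ is an equivalence when $F$ is isotopy invariant. Every functor $\pi^*Y$ is isotopy invariant, and $\pi^*$ is conservative because $\pi$ is surjective on objects. By the triangle identity, the unit $Y\to\pi_*\pi^*Y$ is an equivalence.
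\end{proof}

\section{The functor $\Gamma_X$}

\subsection{The subsets $C(J)$}

We regard a point $t$ of $\Delta^q=\{0\leq t_1\leq\dots\leq t_q\leq1\}$ as the step function
\[
t:(0,1)\to[q],\qquad t(s)=\#\{k:t_k\leq s\}.
\]
Its jumps are the coordinates $t_k$ that lie in $(0,1)$. A morphism $\theta$ of $\Delta$ acts by composition, $t\mapsto\theta t$. Thus $|X|$ consists of classes $[\sigma,t]$, with $\sigma\in X_q$ and $t\in\Delta^q$, subject to $[\theta^*\sigma,t]=[\sigma,\theta t]$.

Every point $x$ has a unique representative with $\sigma$ nondegenerate and $t$ interior, that is, surjective \cite{Mil57}. Let $\supp(x)$ be the set of jumps of this $t$. It has at most $d$ elements. One reaches this representative from any other by restricting the target of $t$ to its image and then composing with a surjection. Neither step creates a jump, so $\supp[\sigma,t]$ is always contained in the set of jumps of $t$.

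\begin{definition}
For $J\in\cJ$, put $C(J)=\{x\in M:\supp(x)\cap J=\emptyset\}$.
\end{definition}

This assignment reverses inclusions and takes unions to intersections.

\begin{example}
Let $J$ have $p+1$ components. For $X=\Delta[1]/\partial\Delta[1]$, the set $C(J)$ consists of $p+1$ closed arcs in the circle. For $X=\Delta[2]/\partial\Delta[2]$ and $p=0$, it is a wedge of three closed disks in the sphere. So the components of $C(J)$ need not be disks, even after passing to interiors.
\end{example}

\subsection{Cellularity}

\begin{proposition}\label{cellular}
For $J\in\cJ$, the set $C(J)$ is cellular. There is a bijection $\pi_0C(J)\cong X_{\pi(J)}$ which is natural in $J$.
\end{proposition}

By a \emph{flow} we mean a continuous action $(\varphi_\lambda)_{\lambda\in\R}$ of $\R$.

\begin{lemma}\label{flow}
Let $J\in\cJ$ with $\pi(J)=[p]$. The set $C(J)$ is compact, and its path components $C_\tau$ are indexed by $\tau\in X_p$, naturally in $J$. There are points $x_\tau\in C_\tau$ and a flow $\varphi$ on $M$ such that $\varphi_\lambda(C_\tau)\subset C_\tau$ for $\lambda\geq0$, and $\varphi_\lambda$ converges to $x_\tau$ uniformly on $C_\tau$ as $\lambda\to\infty$.
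\end{lemma}

\begin{proof}
Let $K_0<\dots<K_{p+1}$ be the components of $[0,1]\setminus J$. For $\alpha:[p]\to[q]$ in $\Delta$, put
\[
P_\alpha=\{t\in\Delta^q: t\text{ is constant with value }\alpha(i)\text{ on }J_i\text{ for all }i\}.
\]
The condition says that each coordinate $t_k$ lies in $K_j$ for $j=\#\{i:\alpha(i)<k\}$. So $P_\alpha$ is compact and convex. The set $C(J)$ is the union of the finitely many images $[\sigma,P_\alpha]$ with $\sigma$ nondegenerate.

Choose $s:[p]\to(0,1)$ with $s(i)\in J_i$. The formula $\ell[\sigma,t]=(ts)^*\sigma$ respects the relation defining $|X|$, and so gives a function $\ell:C(J)\to X_p$. On $[\sigma,P_\alpha]$ it is constant with value $\alpha^*\sigma$. Hence $\ell$ is independent of $s$ and natural in $J$. Its fibre $C_\tau=\ell^{-1}(\tau)$ is the union of the $[\sigma,P_\alpha]$ with $\alpha^*\sigma=\tau$, and is compact.

Choose $u_j\in K_j$ with $u_0=0$ and $u_{p+1}=1$. The point $u=(u_1,\dots,u_p)\in\Delta^p$ takes the value $i$ on $J_i$, so $x_\tau=[\tau,u]$ lies in $C_\tau$. If $\alpha^*\sigma=\tau$, then $\alpha u\in P_\alpha$ and $[\sigma,\alpha u]=x_\tau$. Thus $C_\tau$ is path connected, and the $C_\tau$ are the path components of $C(J)$.

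Consider the piecewise linear vector field on $[0,1]$ that equals $u_j-r$ at $r\in K_j$ and interpolates linearly across each $J_i$. It is Lipschitz and vanishes at $0$ and $1$, so it generates a flow $h_\lambda$ of increasing homeomorphisms. Applying $h_\lambda$ to all coordinates sends the step function $t$ to $th_\lambda^{-1}$, which commutes with $t\mapsto\theta t$. We obtain a flow on $M$,
\[
\varphi_\lambda[\sigma,t]=[\sigma,th_\lambda^{-1}].
\]
For $\lambda\geq0$ and $r\in K_j$ we have $h_\lambda(r)=u_j+e^{-\lambda}(r-u_j)$. The coordinates of $\alpha u$ are among the $u_j$, so $h_\lambda$ acts on $P_\alpha$ as the homothety with centre $\alpha u$ and ratio $e^{-\lambda}$. This proves the remaining claims.
\end{proof}

The flow moves points far from $C(J)$ as well. The next lemma cuts it off.

\begin{lemma}\label{cutoff}
Let $\varphi$ be a flow on $M$, let $C$ be a compact set with $\varphi_\lambda(C)\subset C$ for $\lambda\geq0$, and let $V\supset C$ be open. There are $\delta>0$ and a homeomorphism $H$ of $M$ that equals $\varphi_\delta$ on $C$ and the identity outside $V$.
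\end{lemma}

\begin{proof}
Choose a continuous $f:M\to[0,1]$ that equals $1$ on $C$ and has compact support in $V$. By compactness, there is $\delta>0$ such that $f(\varphi_\lambda x)=0$ for $x\notin V$ and $0\leq\lambda\leq2\delta$. Put
\[
\rho(x)=\frac12\int_0^{2\delta}f(\varphi_\lambda x)\,d\lambda,\qquad H(x)=\varphi_{\rho(x)}(x).
\]
Then $H$ is continuous, $\rho=\delta$ on $C$, and $\rho=0$ outside $V$. The preimages of a point $y$ under $H$ are the points $\varphi_{-\lambda}(y)$ for which $\lambda$ is a fixed point of $g(\lambda)=\rho(\varphi_{-\lambda}y)$. Since
\[
|g'(\lambda)|=\tfrac12\,|f(\varphi_{2\delta-\lambda}y)-f(\varphi_{-\lambda}y)|\leq\tfrac12,
\]
the map $g:\R\to\R$ has exactly one fixed point. So $H$ is a continuous bijection of the compact Hausdorff space $M$, hence a homeomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cellular}]
By Lemma \ref{flow}, only cellularity remains. Let $V\supset C(J)$ be open, and take $H$ and $\delta$ from Lemma \ref{cutoff}. Then $H(V)=V$, and $H^k=\varphi_{k\delta}$ on $C(J)$ for $k\geq0$. Choose disjoint open balls $B_\tau\subset V$ around the points $x_\tau$. For large $k$ we have $H^k(C_\tau)\subset B_\tau$ for all $\tau$. Then $\bigsqcup_\tau H^{-k}(B_\tau)$ is a disk neighbourhood of $C(J)$ contained in $V$.
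\end{proof}

\subsection{The construction}

By Propositions \ref{cellular} and \ref{germ}(2), the functor $\cJ^{op}\to\cP_{/E(M)}$, $J\mapsto E(C(J))$, is isotopy invariant. Proposition \ref{localization} provides a functor $\Gamma_X:\Delta^{op}\to\cP_{/E(M)}$ and a natural equivalence
\begin{equation}\label{eq:Gamma}
\Gamma_X(\pi(J))\simeq E(C(J)).
\end{equation}

\begin{lemma}\label{lift}
The functor $\Gamma_X$ takes values in $\Disk_{/M}$, and $\pi_0\circ\Gamma_X\cong X$.
\end{lemma}

\begin{proof}
The first claim is Proposition \ref{germ}(1). Propositions \ref{germ}(3) and \ref{cellular} give an isomorphism $\pi^*(\pi_0\circ\Gamma_X)\cong\pi^*X$. Now use that $\pi^*$ is fully faithful for $\cA=\mathrm{Set}$.
\end{proof}

\section{Cofinality of the functor $\Gamma_X$}

Let $\cQ$ be the poset of nonempty finite subsets of $\{0,1,2,\dots\}$, and let $\cQ_N$ be the subposet of those contained in $[N]$.

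\begin{lemma}\label{closed}
Let $C_0,\dots,C_N\subset M$ be such that $C_S=\bigcap_{m\in S}C_m$ is cellular for every $S\in\cQ_N$. Suppose that any $n$ points of $M$ lie in a common $C_m$. Then
\[
\colim_{S\in\cQ_N^{op}}E(C_S)\longrightarrow E(M)
\]
is an equivalence at $\un\times\R^d$.
\end{lemma}

\begin{proof}
By induction on $|S|$, choose a disk neighbourhood $D_S$ of $C_S$ contained in $D_R$ for all nonempty $R\subsetneq S$. Let $V_m$ be the open $\varepsilon$-neighbourhood of $C_m$, and put $V_S=\bigcap_{m\in S}V_m$. By compactness, we can take $\varepsilon$ so small that $V_S\subset D_S$ for all $S$. The inclusions $C_S\subset V_S\subset D_S$ give maps
\[
\colim_S E(C_S)\xrightarrow{\ a\ }\colim_S E(V_S)\xrightarrow{\ b\ }\colim_S E(D_S)\xrightarrow{\ c\ }E(M).
\]
Evaluate them at $\un\times\R^d$. The composite $ba$ is an equivalence by Proposition \ref{germ}(1). By \eqref{eq:conf}, the composite $cb$ is the map $\colim_S\Conf^{fr}_n(V_S)\to\Conf^{fr}_n(M)$. For a given configuration, the $S$ such that it lies in $V_S$ are the nonempty subsets of a nonempty set, and these form a contractible poset. So $cb$ is an equivalence by Theorem \ref{svk}. By two-out-of-six, so is $cba$.
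\end{proof}

\begin{lemma}\label{cube}
The functor $\cQ^{op}\to\Delta^{op}$ that regards a subset as an ordered set is cofinal.
\end{lemma}

\begin{proof}
By Theorem A, we must show that the poset of order-preserving maps $f:S\to[p]$ with $S\in\cQ$, ordered by extension, is contractible. It is the increasing union of the subposets where $S\subset[N]$. The inclusion of each of these is null-homotopic through the zigzag
\[
f\ \subset\ f\cup\{N+1\mapsto p\}\ \supset\ \{N+1\mapsto p\}.\qedhere
\]
\end{proof}

\begin{proposition}\label{cofinal}
The functor $\Gamma_X:\Delta^{op}\to\Disk_{/M}$ is cofinal.
\end{proposition}

\begin{proof}
Choose open intervals $L_0<L_1<\cdots$ with disjoint closures in $(0,1)$. For $S\in\cQ$, put $L_S=\bigcup_{m\in S}L_m\in\cJ$. Then $\pi(L_S)\cong S$, so Lemma \ref{cube} and \eqref{eq:Gamma} give equivalences over $E(M)$
\[
\colim_{\Delta^{op}}\Gamma_X\ \simeq\ \colim_{S\in\cQ^{op}}E(C(L_S))\ \simeq\ \colim_{N\to\infty}\ \colim_{S\in\cQ_N^{op}}E(C(L_S)).
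\]
Fix $n$ and let $N\geq nd$. The supports of $n$ points of $M$ have at most $nd$ elements in total, so they all miss one of $L_0,\dots,L_N$. The points therefore lie in a common $C(L_m)$. The intersections $\bigcap_{m\in S}C(L_m)=C(L_S)$ are cellular by Proposition \ref{cellular}. By Lemma \ref{closed}, the inner colimit maps to $E(M)$ by an equivalence at $\un\times\R^d$. This holds for all large $N$, so it holds for the colimit over $N$. As $n$ was arbitrary, Lemma \ref{criterion} applies.
\end{proof}

\section{The main result}

\begin{proof}[Proof of Theorem \ref{main}]
The functor $\Gamma_X$ is cofinal by Proposition \ref{cofinal}, and the triangle commutes up to natural isomorphism by Lemma \ref{lift}. The functor $\pi_0:\Disk_{/M}\to\Fin$ is an isofibration, since the components of a union of disks can be relabelled. So we can also make the triangle commute strictly, by replacing $\Gamma_X$ with an equivalent functor.
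\end{proof}

As in \cite{HEa}, tangential structures require no further work. For a map $BG\to BO(d)$, let $\Mfld^G=\Mfld\times_{\cS_{/BO(d)}}\cS_{/BG}$ be the $\infty$-category of manifolds with a $G$-structure \cite[Section 2]{AF15}, and let $\Disk^G$ be the preimage of $\Disk$.

\begin{corollary}\label{structured}
If $M$ has a $G$-structure, then Theorem \ref{main} holds with $\Disk^G_{/M}$ in place of $\Disk_{/M}$.
\end{corollary}

\begin{proof}
The functor $\Mfld^G\to\Mfld$ is a pullback of the right fibration $\cS_{/BG}\to\cS_{/BO(d)}$, so it induces equivalences on slices. Hence $\Disk^G_{/M}\to\Disk_{/M}$ is an equivalence over $\Fin$.
\end{proof}

\section{Applications}

We recall two consequences of cofinality, both drawn in \cite{HEa}. For a presheaf $F$ on $\Mfld$, formula \eqref{eq:T} becomes the cosimplicial model of \cite{BLPS},
\[
T_\infty F(M)\simeq\lim_{[p]\in\Delta}F(\Gamma_X[p]),\qquad F(\Gamma_X[p])\simeq F(X_p\times\R^d).
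\]
Dually, let $A$ be a symmetric monoidal functor from $\Disk$ to a cocomplete symmetric monoidal $\infty$-category. Its factorization homology is its colimit over $\Disk_{/M}$ \cite{AF15}, so
\[
\int_MA\simeq\colim_{[p]\in\Delta^{op}}A(\Gamma_X[p]),\qquad A(\Gamma_X[p])\simeq A(\R^d)^{\otimes X_p}.
\]

\begin{thebibliography}{BLPS}

\bibitem[AF15]{AF15} D.~Ayala and J.~Francis, \emph{Factorization homology of topological manifolds}, J. Topol. 8 (2015), 1045--1084.

\bibitem[Bes03]{Bes03} A.~Besser, \emph{A simple approach to geometric realization of simplicial and cyclic sets}, arXiv:math/0305254.

\bibitem[BLPS]{BLPS} P.~Boavida de Brito, P.~Lambrechts, D.~Pryor and P.~A.~Songhafouo Tsopm\'en\'e, manuscript on cosimplicial models for manifold calculus, as described in \cite{HEa}.

\bibitem[BW13]{BW13} P.~Boavida de Brito and M.~Weiss, \emph{Manifold calculus and homotopy sheaves}, Homology Homotopy Appl. 15 (2013), 361--383.

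\bibitem[Bro60]{Bro60} M.~Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. 66 (1960), 74--76.

\bibitem[Dri04]{Dri04} V.~Drinfeld, \emph{On the notion of geometric realization}, Mosc. Math. J. 4 (2004), 619--626.

\bibitem[GK15]{GK15} T.~Goodwillie and J.~Klein, \emph{Multiple disjunction for spaces of smooth embeddings}, J. Topol. 8 (2015), 651--674.

\bibitem[GW99]{GW99} T.~Goodwillie and M.~Weiss, \emph{Embeddings from the point of view of immersion theory II}, Geom. Topol. 3 (1999), 103--118.

\bibitem[HE26a]{HEa} R.~Haya Enriquez, \emph{A simplicial model for manifold calculus through the configuration category}, arXiv:2611.24703.

\bibitem[HE26b]{HEb} R.~Haya Enriquez, \emph{A stratified version of geometric realizations}, arXiv:2611.24680.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

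\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Mil57]{Mil57} J.~Milnor, \emph{The geometric realization of a semi-simplicial complex}, Ann. of Math. 65 (1957), 357--362.

\bibitem[Sin09]{Sin09} D.~Sinha, \emph{The topology of spaces of knots: cosimplicial models}, Amer. J. Math. 131 (2009), 945--980.

\bibitem[Wei99]{Wei99} M.~Weiss, \emph{Embeddings from the point of view of immersion theory I}, Geom. Topol. 3 (1999), 67--101.

\end{thebibliography}

\end{document}
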